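\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Ultrametricity from finitely many Ghirlanda-Guerra identities, with rates.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative form of the ultrametricity theorem. If the Ghirlanda-Guerra identities hold with error $\eps$ for up to $1/\eps$ replicas, then the mean defect of ultrametricity is at most a negative power of $\log(1/\eps)$, and this is optimal except for the value of the power. Above any fixed quantile of the overlap distribution, a defect of fixed size has probability polynomially small in $\eps$. When the overlap takes finitely many values, we show that a finite number of the identities already forces exact ultrametricity, although no single number works for all arrays.
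\end{abstract}
\vspace{0.5cm}

\section{Introduction and main results.}

Let $G$ be a random probability measure on the unit ball of a separable Hilbert space, let $(\sigma^l)_{l\geq 1}$ be an i.i.d. sample from $G$, and let $R_{l,l'}=\sigma^l\cdot\sigma^{l'}$. By the Dovbysh-Sudakov representation \cite{DS}, the off-diagonal part of every infinite, symmetric, non-negative definite, weakly exchangeable array with diagonal bounded by $1$ has this form. We write $\p$ and $\e$ for the joint law of $G$ and the sample, $R^k=(R_{l,l'})_{l<l'\leq k}$, and $\zeta$ for the law of $R_{1,2}$. For $k\geq 2$ and a bounded measurable function $\psi$, let
\begin{equation}
\Delta_k(\psi)=\sup_{|f|\leq 1}\Bigl|\,\e f\psi(R_{1,k+1})-\frac1k\,\e f\int\psi\,d\zeta-\frac1k\sum_{l=2}^k\e f\psi(R_{1,l})\Bigr|,
\label{Delta}
\end{equation}
where the supremum is over measurable functions $f=f(R^k)$. The Ghirlanda-Guerra identities \cite{GG} state that all of these quantities vanish. We measure the defect of ultrametricity by
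\begin{equation}
V=\bigl(\min(R_{1,2},R_{1,3})-R_{2,3}\bigr)^+ .
\label{defect}
\end{equation}

Panchenko \cite{Pultra} proved that the identities imply $V=0$ almost surely. His theorem assumes infinitely many exact identities, whereas a finite system satisfies them only approximately. This leaves two questions: how small must $V$ be when the errors are small, and can finitely many identities force $V$ to vanish?

For the first question we use the approximate identities in the form that spin glass models provide. For $0<\eps<1/2$ and $\ell=\log(1/\eps)$, suppose that
\begin{equation}
\Delta_k(x^p)\leq\eps\ \mbox{ for all integers }\ 2\leq k\leq 1/\eps \ \mbox{ and }\ 1\leq p\leq \ell.
\label{AGG}
\end{equation}
The letter $L$ denotes a universal constant, not necessarily the same at each occurrence.

\begin{theorem}\label{ThRate}
Under (\ref{AGG}),
\begin{equation}
\e V\leq L\,\ell^{-1/5}.
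\label{lograte}
\end{equation}
Moreover, if $\eta,m\in(0,1]$, $\zeta([-1,q])\geq m$ and $\ell\geq L\eta^{-4}\log(2/(m\eta))$, then
\begin{equation}
\p\bigl(V\geq\eta,\ \max(R_{1,2},R_{1,3})\geq q\bigr)\leq L\,\eta^{-6}\,\eps^{\,m^2\eta^2/800}.
\label{polyrate}
\end{equation}
\end{theorem}

In the discrete case the second question has a positive answer, and the dependence on the error is linear. Notice that (\ref{Delta}) makes sense for a finite array of size at least $k+1$.

\begin{theorem}\label{ThFinite}
For any finite set $\QQ\subseteq[-1,1]$ and any $p_0>0$ there exist $n$ and $C$ with the following property. Let $(R_{l,l'})_{l,l'\leq n+1}$ be a symmetric, non-negative definite, weakly exchangeable array with $R_{l,l}\leq 1$ and off-diagonal entries in $\QQ$, such that $\p(R_{1,2}=q)\geq p_0$ for all $q\in\QQ$. Then
\begin{equation}
\p(V>0)\leq C\max_{2\leq k\leq n}\,\max_{q\in\QQ}\,\Delta_k(I_{\{q\}}).
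\label{linear}
\end{equation}
In particular, the Ghirlanda-Guerra identities with $k\leq n$ imply that the array is ultrametric.
\end{theorem}

The next result shows that $n$ in Theorem \ref{ThFinite} cannot be universal and that the logarithm in (\ref{lograte}) cannot be avoided.

\begin{theorem}\label{ThEx}
(a) For every $n\geq 2$ there exists $G$, with overlaps taking three values, such that $\Delta_k(\psi)=0$ for all $k\leq n$ and all $\psi$, and $\p(V>0)=1/32$.

\noindent (b) For every $\eps\in(0,1/2)$ and every integer $K\geq 3$ there exists $G$ that satisfies (\ref{AGG}) and
$$
\p(V=1/K)\geq\frac{\eps^{4/K}}{32K^2}-\frac{\eps^2}{2}.
$$
In particular, for small $\eps$ the choice $K=\lceil\ell\rceil$ gives $\e V\geq\ell^{-3}/L$.
\end{theorem}

Theorem \ref{ThRate} gives a rate for the whole Parisi ansatz. Let $\tilde R$ be the ultrametric array that satisfies the identities exactly and has overlap distribution $\zeta$. It is a non-decreasing function of the overlap array of the Ruelle probability cascades (see \cite{Pbook}).

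\begin{corollary}\label{CorRPC}
Under (\ref{AGG}), for each $k$ one can couple $R^k$ and $\tilde R^k$ so that
$$
\e\max_{l<l'\leq k}|R_{l,l'}-\tilde R_{l,l'}|\leq C_k\,\ell^{-1/15},
$$
where $C_k$ depends only on $k$.
\end{corollary}

To apply these results, let $H_N$ be a random function on $\{-1,1\}^N$. Let $(g_p)_{p\geq1}$ be independent centered Gaussian processes with covariances $(\sigma\cdot\sigma'/N)^p$, independent of $H_N$, and consider the standard perturbation
$$
H_N(\sigma)+N^{3/8}\sum_{p\geq1}2^{-p}x_p\,g_p(\sigma).
$$
Let $Z_{N,x}$ be its partition function and $G_{N,x}$ its Gibbs measure, rescaled to the unit sphere. We assume only that
\begin{equation}
\e|\log Z_{N,x}-\e\log Z_{N,x}|\leq C_0\sqrt N\ \mbox{ whenever all }x_p\in[0,3].
\label{conc}
\end{equation}
This covers mixed $p$-spin models, multi-species models without any convexity assumption, and diluted models with bounded interactions.

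\begin{corollary}\label{CorSG}
Assume (\ref{conc}) and let $(x_p)$ be i.i.d. uniform on $[1,2]$. There exists $C=C(C_0)$ such that, for large $N$ and with probability at least $1-CN^{-1/25}$ over $x$, the measure $G_{N,x}$ satisfies (\ref{AGG}) with $\eps=N^{-1/20}$. In this case $\e V\leq L(\log N)^{-1/5}$ and, for fixed $m$ and $\eta$, the probability in (\ref{polyrate}) is bounded by a negative power of $N$.
\end{corollary}

Ultrametricity was first established for overlaps with finitely many values, by Arguin and Aizenman \cite{AA} from stochastic stability and by Panchenko \cite{PGG}, \cite{Pdisc} and Talagrand \cite{Tal} from the Ghirlanda-Guerra identities. These proofs, like the general one in \cite{Pultra}, use arbitrarily many replicas. Parisi and Ricci-Tersenghi \cite{PRT} worked with relations of low order and a small number of overlap values, but they needed an additional separability hypothesis. On the quantitative side, Jagannath \cite{Jag} derived from \cite{Pultra} a decomposition of finite-size Gibbs measures into clusters, with rates given by iterated logarithms. Mourrat \cite{Mou} deduced a finitary form of \cite{Pultra} by compactness, which gives no rate. More can be said about particular Hamiltonians. For example, Aronow and Lopatto recently obtained the limiting identities for mixed even $p$-spin models \cite{AL1} and quantitative Parisi formulas for the Sherrington-Kirkpatrick model \cite{AL2}. As far as we know, no bound on $V$ of the type (\ref{lograte}) or (\ref{polyrate}) has been derived from the identities, and it was not known that finitely many of them can suffice.

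Our starting point is the idea of \cite{Pdisc} to work on the event that replicas are far apart. There the sum in (\ref{Delta}) vanishes, and the identities become a closed recursion. If $m=\zeta([-1,v])$, then the probability that one replica has overlap at most $v$ with each of $j$ others is of order $j^{m-1}$. This is much larger than $1/j$ so, by exchangeability, a large sample must contain many mutually distant replicas that can take the place of the given one. Such duplicates contradict a defect of ultrametricity by the barycenter argument of \cite{Pultra}. To get Theorem \ref{ThRate}, we produce all the duplicates of a replica at once and thus need only two rounds of duplication. For Theorem \ref{ThFinite} the defect may be arbitrarily rare, and we must compare it with an event that is equally rare. We will find such an event using a second observation of \cite{Pdisc}, that the identities survive conditioning on all replicas being far apart.

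\section{Proof of Theorem \ref{ThRate}.}

Polynomials do not detect a sharp threshold, so we need a soft version of the recursion. Given $v$, $\gamma>0$ and $\tau\in(0,1)$, let $D\geq 8\gamma^{-2}\log(1/\tau)$ be an integer and define
\begin{equation}
\psi(x)=\sum_{i\geq D(1+v+\gamma/2)/2}\binom Di\Bigl(\frac{1+x}2\Bigr)^i\Bigl(\frac{1-x}2\Bigr)^{D-i},
\label{psi}
\end{equation}
where $0\leq i\leq D$. By Hoeffding's inequality, on $[-1,1]$ we have
\begin{equation}
0\leq\psi\leq1,\qquad\psi(x)\leq\tau\ \mbox{ for }x\leq v,\qquad\psi(x)\geq1-\tau\ \mbox{ for }x\geq v+\gamma.
\label{psiprop}
\end{equation}
The absolute values of the coefficients of $\psi$ add up to at most $2^D$. Suppose that $D\leq\ell$ and let $\eps'=2^D\eps$. Then
\begin{equation}
\Delta_j(\psi)\leq j\eps'\ \mbox{ for all }j\geq2.
\label{psierr}
\end{equation}
For $j\leq1/\eps$ this follows from (\ref{AGG}), and for $j>1/\eps$ from the trivial bound $\Delta_j(\psi)\leq2$.

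In the next three lemmas we assume that $\zeta([-1,v])\geq m$, and we write
$$
B(\sigma)=\{\sigma':\sigma\cdot\sigma'\geq v+\gamma\},\qquad w(\sigma)=G(B(\sigma)),\qquad\varphi(\sigma)=\min\bigl(n,1/w(\sigma)\bigr)
$$
for a real parameter $n\geq1$. We also fix $k\geq2$ with $(k+2)\tau\leq m/2$, and an event $F$ determined by $R^k$ on which $R_{1,l}\leq v$ for all $2\leq l\leq k$. The first lemma rests on an approximate version of the invariance property in \cite{Pultra}.

\begin{lemma}\label{LemTilt}
We have $\e I_F\varphi(\sigma^1)\geq n^{m/2}\bigl(\p(F)-k^2\eps'n^4\bigr)$.
\end{lemma}
\textbf{Proof.} For a function $h$ on $[-1,1]$, let $\la h\ra=\int h(\sigma^1\cdot\sigma)\,G(d\sigma)$. Define
$$
\theta=\int\psi\,d\zeta,\quad S=\sum_{l=2}^k\psi(R_{1,l}),\quad M(s)=\la e^{s\psi}\ra,\quad A(s)=\e I_F\,e^{sS}M(s)^{-k}.
$$
On $F$ we have $S\leq k\tau\leq1$. Fix $s\geq0$ and let $\lambda=e^{-s}$ and $g=1-\lambda e^{s\psi}$, so that $0\leq g\leq1-\lambda$ and $y:=\la g\ra=1-\lambda M(s)$. For $j\geq k$, we apply (\ref{psierr}) to the function
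$$
f=I_F\,e^{sS}\prod_{l=k+1}^jg(R_{1,l}),
$$
which is bounded by $e^s(1-\lambda)^{j-k}$. Integrating out $\sigma^{k+1},\ldots,\sigma^{j+1}$ gives
$$
\Bigl|\e I_Fe^{sS}\Bigl((\theta+S)y^{j-k}+(j-k)\la\psi g\ra y^{j-k-1}-j\la\psi\ra y^{j-k}\Bigr)\Bigr|\leq j^2\eps'e^s(1-\lambda)^{j-k}.
$$
Multiply this by $\lambda^k\binom{j-1}{k-1}$ and sum over $j\geq k$. On the left we use
$$
\sum_{j\geq k}\binom{j-1}{k-1}y^{j-k}=\frac1{(1-y)^k},
$$
$$
\sum_{j\geq k}\binom{j-1}{k-1}(j-k)y^{j-k-1}=\sum_{j\geq k}\binom{j-1}{k-1}jy^{j-k}=\frac k{(1-y)^{k+1}},
$$
and $\la\psi g\ra-\la\psi\ra=-\lambda M'(s)$. On the right we get the second moment of a sum of $k$ independent geometric variables with mean $1/\lambda$, which is at most $k(k+1)/\lambda^2$. Therefore,
$$
|\theta A(s)+A'(s)|=\Bigl|\e I_Fe^{sS}M^{-k}\Bigl(\theta+S-k\frac{M'}M\Bigr)\Bigr|\leq k(k+1)\eps'e^{3s}.
$$
Since $A(0)=\p(F)$ and $0\leq\theta\leq1$, integrating the derivative of $e^{\theta s}A(s)$ yields
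$$
A(\log n)\geq n^{-\theta}\bigl(\p(F)-k^2\eps'n^4\bigr).
$$
On the other hand, (\ref{psiprop}) implies that $M(\log n)\geq\max(1,n^{1-\tau}w(\sigma^1))$. Hence $M^{-k}\leq M^{-1}\leq n^{\tau-1}\varphi(\sigma^1)$ and
$$
A(\log n)\leq n^{(k+1)\tau-1}\,\e I_F\varphi(\sigma^1).
$$
It remains to note that $\theta\leq1-m+\tau$, so that $1-(k+1)\tau-\theta\geq m/2$.
\qed

The integral of $\varphi$ over a set counts distant points in it. The following is a version of the greedy proof of the Caro-Wei bound for the independence number of a graph.

\begin{lemma}\label{LemGreedy}
Let $G$ be fixed and $t\geq1$. If $\int_A\varphi\,dG\geq2t$ then, with probability at least $n^{-t}$, a sample of $t$ points from $G$ lies in $A$ and has all mutual overlaps less than $v+\gamma$.
\end{lemma}
\textbf{Proof.} Since $\varphi\leq n$, we have $G(A)\geq2/n$ and can choose $r\geq0$ with
$$
G(A\cap\{w<r\})\leq1/n\leq G(A\cap\{w\leq r\}).
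$$
Let $\sigma\in A\cap\{w\leq r\}$. The integral of $\varphi$ over $A\cap\{w<r\}$ is at most $1$. So is its integral over $B(\sigma)\cap\{w\geq r\}$, because $G(B(\sigma))\leq r$. Therefore, the integral over $A\setminus B(\sigma)$ is at least $2(t-1)$. The first point of the sample falls in $A\cap\{w\leq r\}$ with probability at least $1/n$, and the claim follows by induction on $t$.
\qed

Let $F^{(t)}$ be the following event on $t+k-1$ replicas, denoted $\rho^1,\ldots,\rho^t,\sigma^2,\ldots,\sigma^k$: each tuple $(\rho^i,\sigma^2,\ldots,\sigma^k)$ belongs to $F$, and $\rho^i\cdot\rho^{i'}<v+\gamma$ for $i\neq i'$.

\begin{lemma}\label{LemDup}
For all $n\geq1$ and $t\geq1$,
\begin{equation}
\p(F)\leq k^2\eps'n^4+2t\,n^{-m/2}+n^{t+1}\p(F^{(t)}).
\label{dup}
\end{equation}
\end{lemma}
\textbf{Proof.} Given $G$ and $\sigma^2,\ldots,\sigma^k$, let $A=\{\sigma:(\sigma,\sigma^2,\ldots,\sigma^k)\in F\}$. By Lemma \ref{LemGreedy},
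$$
\e I_F\varphi(\sigma^1)=\e\int_A\varphi\,dG\leq2t+n\,\p\Bigl(\int_A\varphi\,dG\geq2t\Bigr)\leq2t+n^{t+1}\p(F^{(t)}).
$$
Comparing with Lemma \ref{LemTilt} gives (\ref{dup}).
\qed

\noindent\textbf{Proof of Theorem \ref{ThRate}.} We start with (\ref{polyrate}). Let
$$
\gamma=\frac{\eta^2}8,\qquad t=\Bigl\lceil\frac8{\eta^2}\Bigr\rceil,\qquad\tau=\frac m{2(t+4)},\qquad D=\bigl\lceil8\gamma^{-2}\log(1/\tau)\bigr\rceil.
$$
The assumption on $\ell$ ensures that $D\leq\ell/2$ and, thus, $\eps'\leq\eps^{1/2}$. Up to the symmetry between $\sigma^2$ and $\sigma^3$, the event in (\ref{polyrate}) is covered by at most $2/\gamma+2$ events
$$
F=\{v-\gamma<R_{1,2}\leq v,\ \ R_{2,3}+\eta\leq R_{1,3}\leq R_{1,2}\}
$$
with $v\geq q$. Fix one of them. On $F'=F^{(t)}$, which involves $t+2$ replicas, all overlaps of $\sigma^2$ with the other replicas are at most $v$. Therefore, Lemma \ref{LemDup} applies to $F'$ with $\sigma^2$ in the role of the first replica. Let $F''$ be the event obtained by this second duplication.

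We claim that $F''$ is empty. On this event there are vectors $x_1,\ldots,x_t$, $y_1,\ldots,y_t$ and $z$ in the unit ball such that the overlaps within each of the two groups are less than $v+\gamma$, while $x_i\cdot y_j>v-\gamma$ and $(x_i-y_j)\cdot z\geq\eta$ for all $i,j$. The barycenters $\bar x$ and $\bar y$ have squared norms at most $v+\gamma+2/t$, so
\begin{equation}
\|\bar x-\bar y\|^2<4\gamma+4/t\leq\eta^2.
\label{bary}
\end{equation}
This contradicts $(\bar x-\bar y)\cdot z\geq\eta$.

Applying (\ref{dup}) to $F'$ with $n=(\eps')^{-1/5}$, we get
$$
\p(F')\leq2(t+2)^2(\eps')^{m/10}.
$$
Applying it to $F$ with $n=(\eps')^{-m/(20(t+1))}$, we get
$$
\p(F)\leq9(\eps')^{1/2}+2t(\eps')^{m^2/(40(t+1))}+2(t+2)^2(\eps')^{m/20}\leq L\eta^{-4}\eps^{\,m^2\eta^2/800},
$$
since $t+1\leq10\eta^{-2}$. Adding up over the events $F$ proves (\ref{polyrate}).

To prove (\ref{lograte}), we may assume that $\ell$ is larger than a universal constant, because $V\leq2$. Then $\eta=m=\ell^{-1/5}$ satisfy the assumption of (\ref{polyrate}). Choose $q$ with $\zeta([-1,q))\leq m\leq\zeta([-1,q])$. We obtain
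$$
\p(V\geq\eta)\leq m+L\ell^{6/5}\exp(-\ell^{1/5}/800)\leq L\ell^{-1/5},
$$
and $\e V\leq\eta+2\p(V\geq\eta)$ finishes the proof.
\qed

\section{Proof of Theorem \ref{ThFinite}.}

Suppose that the theorem fails for some $\QQ$ and $p_0$. Then for every $n$ there is an array of size $n+1$, with law $\p_n$, for which $\delta_n=\p_n(V>0)$ is strictly larger than $n$ times the maximum in (\ref{linear}).

A \emph{pattern} $F$ is an assignment of values $F_{i,l}=F_{l,i}\in\QQ$ to the pairs of distinct elements of a finite set, which we call its vertices. A pattern is \emph{bad} if it contains a triple that is not ultrametric. By exchangeability, $\p_n(R^k=F)\leq\delta_n$ for every bad pattern on $k$ vertices. Passing to a subsequence, we can assume that the overlap distributions converge to a measure $\zeta$, which charges every point of $\QQ$, and that the limit
$$
\mu(F)=\lim_{n\to\infty}\frac{\p_n(R^k=F)}{\delta_n}\in[0,1]
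$$
exists for every bad $F$. We call a bad pattern \emph{admissible} if $\mu(F)>0$. There is at least one admissible triple, by the definition of $\delta_n$.

The function $\mu$ is invariant under relabeling of the vertices, and $\mu(F)$ is the sum of $\mu$ over all extensions of $F$ by one vertex. In particular, a bad part of an admissible pattern is admissible. Every admissible pattern is realized by vectors in the unit ball, since it has positive probability under some $\p_n$.

If $F$ is admissible and has $k$ vertices, then $\mu(\cdot)/\mu(F)$ is a probability measure on its extensions by one vertex. Denote this measure by $\p_F$, and the overlaps of the new vertex with the old ones by $(a_i)$. The errors in the identities are $o(\delta_n)$, so
\begin{equation}
\p_F(a_i=q)=\frac1k\bigl(\zeta(\{q\})+\#\{l\neq i:F_{i,l}=q\}\bigr).
\label{GGmu}
\end{equation}

Let $c$ be the largest value that appears in an admissible triple, and let $m=\zeta([-1,c])>0$. In an admissible pattern, every triple that contains a value larger than $c$ is ultrametric. We call a pattern \emph{low} if all of its values are at most $c$. The next lemma is the conditioning step of \cite{Pdisc}.

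\begin{lemma}\label{LemCond}
Let $F$ be a low admissible pattern on $k$ vertices. Its extension is low with $\p_F$-probability $m$ and, for $q\leq c$,
\begin{equation}
\p_F(a_i=q\mid\mbox{the extension is low})=\frac1k\Bigl(\frac{\zeta(\{q\})}m+\#\{l\neq i:F_{i,l}=q\}\Bigr).
\label{GGlow}
\end{equation}
\end{lemma}
\textbf{Proof.} If $a_l>c$ then, for $i\neq l$, the triple formed by $i$, $l$ and the new vertex is ultrametric, which forces $a_i=F_{i,l}\leq c$. Thus the events $\{a_l>c\}$ are disjoint and, by (\ref{GGmu}), each has probability $(1-m)/k$. This proves the first claim. To get the probability that $a_i=q$ and the extension is low, we subtract $(1-m)/k$ from (\ref{GGmu}) once for each $l\neq i$ with $F_{i,l}=q$. Dividing by $m$ gives (\ref{GGlow}).
\qed

Fix an admissible triple that contains the value $c$, and label it so that
\begin{equation}
F_{1,2}=c,\qquad F_{1,3}=b,\qquad F_{2,3}=a,\qquad a<b\leq c.
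\label{triple}
\end{equation}
We turn each pattern into a graph by joining $i$ and $l$ when $F_{i,l}\geq b$. By a \emph{path} we will mean an induced path on three vertices. Every path is a bad triple, and (\ref{triple}) is a path with the middle vertex $1$. A graph has no paths if and only if it is a disjoint union of cliques. By (\ref{GGlow}), in a low extension of a low admissible pattern on $k$ vertices, the new vertex is joined to $i$ with conditional probability
\begin{equation}
\frac{\kappa+\deg(i)}k,\ \mbox{ where }\ \kappa=\frac{\zeta([b,c])}m>0.
\label{deg}
\end{equation}
We now show that no single vertex can be responsible for all paths.

\begin{lemma}\label{LemAvoid}
Let $F$ be a low admissible pattern that contains a path, and let $u$ be one of its vertices. Then $F$ is contained in a low admissible pattern that has a path avoiding $u$.
\end{lemma}
\textbf{Proof.} We may assume that the graph of $F$ without $u$ is a disjoint union of cliques.

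Suppose first that $u$ is an end of a path $u,x,y$. Then $x$ and $y$ belong to the same clique and only $x$ is joined to $u$, so $\deg(x)=\deg(y)+1$. By (\ref{deg}), with positive probability the new vertex is joined to $x$ and not to $y$. These three vertices form a path that avoids $u$.

Suppose now that $u$ is not an end of any path. Then its neighborhood is a union of whole cliques $C_1,\ldots,C_j$, and $j\geq2$ because $F$ contains a path. Choose $x_i\in C_i$. We have $\deg(x_i)=|C_i|$ and $\deg(u)=\sum_i|C_i|$. By (\ref{deg}), the new vertex $z$ satisfies
$$
\sum_{i\leq j}\p(z\mbox{ is joined to }x_i)-\p(z\mbox{ is joined to }u)=\frac{(j-1)\kappa}k>0,
$$
where the probabilities are conditional on the extension being low. Hence, with positive probability, either $z$ is joined to two of the vertices $x_i$, or it is joined to one of them and not to $u$. The first possibility gives a path that avoids $u$. In the second, $u$ is an end of the path $u,x_i,z$, and we apply the previous argument to the extended pattern, unless it already has a path avoiding $u$.
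\qed

A vertex that is not needed for the pattern to be bad can be duplicated.

\begin{lemma}\label{LemCopy}
Let $F$ be a low admissible pattern that remains bad after a vertex $u$ is removed. Then, for any $t$, there is a low admissible pattern in which $u$ is replaced by $t$ vertices, each having the same overlaps as $u$ with the rest of $F$.
\end{lemma}
\textbf{Proof.} Let the vertices of $F$ be $1,\ldots,k$, let $u=1$, and let $F_0$ be the restriction of $F$ to $2,\ldots,k$. For $j\geq k$, let $I_j$ be the total $\mu$-measure of the extensions of $F$ to $1,\ldots,j$ in which all overlaps of the vertex $1$ are at most $c$. By (\ref{GGmu}),
$$
I_k=\mu(F)>0,\qquad I_{j+1}=\Bigl(1-\frac{1-m}j\Bigr)I_j.
$$
Therefore, $(j-k+1)I_j$ is of order $j^m$ and tends to infinity.

For an extension $F'$ of $F_0$ to $1,\ldots,j$, let $N(F')$ be the number of vertices outside of $F_0$ that have the same overlaps with $F_0$ as $u$ has in $F$, and all of whose overlaps are at most $c$. By invariance under relabeling,
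$$
\sum_{F'}\mu(F')N(F')=(j-k+1)I_j,\ \mbox{ while }\ \sum_{F'}\mu(F')=\mu(F_0)\leq1.
$$
The last relation is where we use that $F_0$ is bad. For large $j$, some admissible $F'$ must have $N(F')\geq t$. We keep $F_0$ and $t$ of the counted vertices.
\qed

\noindent\textbf{Proof of Theorem \ref{ThFinite}.} Starting from the triple (\ref{triple}), apply Lemma \ref{LemAvoid} with $u=1$ and then with $u=2$. The resulting low admissible pattern stays bad after removing the vertex $1$, and also after removing the vertex $2$. By Lemma \ref{LemCopy}, we can replace $1$ by $t$ copies. The new pattern is still bad without the vertex $2$, so we can replace $2$ by $t$ copies as well.

We obtain vectors $x_1,\ldots,x_t$, $y_1,\ldots,y_t$ and $z$ in the unit ball such that the overlaps within each group are at most $c$, while $x_i\cdot y_j=c$ and $(x_i-y_j)\cdot z=b-a$. As in (\ref{bary}),
$$
(b-a)^2\leq\|\bar x-\bar y\|^2\leq4/t,
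$$
which is false for large $t$.
\qed

\section{Examples.}

The examples are obtained from a two-level cascade by putting its two lower overlap values in the wrong order. This preserves the identities and destroys non-negative definiteness, but the latter can only be detected in a sample with many distinct points.

We use standard facts about the two-parameter Chinese restaurant process \cite{Pit}. Fix $m\in(0,1)$. Partition the positive integers into \emph{clusters} by the process with parameters $(m/2,0)$, and partition each cluster into \emph{atoms} by an independent process with parameters $(m,-m/2)$. This nested partition is exchangeable, and is obtained by sampling from random weights attached to the atoms. Given its restriction to $1,\ldots,k$, the index $k+1$ joins a cluster $C$ of current size $n_C$, and an atom $A\subseteq C$ of current size $n_A$, with respective probabilities
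\begin{equation}
\frac{n_C-m/2}k\quad\mbox{ and }\quad\frac{n_C-m/2}k\cdot\frac{n_A-m}{n_C-m/2}=\frac{n_A-m}k.
\label{CRP}
\end{equation}
Let $R^*_{l,l'}$ be equal to $1$ if $l$ and $l'$ are in the same atom, to $0$ if they are in different atoms of one cluster, and to $1/K$ if they are in different clusters. By (\ref{CRP}), the array $R^*$ satisfies all the Ghirlanda-Guerra identities, and its three values have probabilities $1-m$, $m/2$ and $m/2$. Moreover,
\begin{equation}
\p\bigl(R^*_{2,3}=0,\ R^*_{1,2}=R^*_{1,3}=1/K\bigr)=\frac m2\cdot\frac m4=\frac{m^2}8,
\label{viol}
\end{equation}
and this is the only configuration with $V>0$. For any collection of at most $K$ atoms, the matrix of their overlaps is diagonally dominant and, hence, is a Gram matrix of unit vectors.

\medskip
\noindent\textbf{Proof of Theorem \ref{ThEx}.} (a) Take $m=1/2$. For a deterministic system $w$ of weights on atoms grouped into clusters, let $P_w$ be the law of the nested partition of $n+1$ samples. Let $\mathcal C$ be the convex hull of the laws $P_w$ for which $w$ has finitely many atoms. This is a finite-dimensional convex set whose closure contains every $P_w$, since $P_w$ depends continuously on $w$ in the $\ell^1$ norm. Therefore, the closure also contains the law $P^*=\e P_w$ of the cascade.

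We claim that $P^*$ is in the relative interior of the closure and, thus, in $\mathcal C$ itself. Otherwise, there is an affine function $\Lambda\geq0$ on $\mathcal C$ such that $\Lambda(P^*)=0$ and $\Lambda(P_{w_0})>0$ for some finite system $w_0$. The weights of the cascade are given by stick-breaking with independent Beta variables, so with positive probability they are as close to $w_0$ as we like. This gives $\Lambda(P^*)=\e\Lambda(P_w)>0$, a contradiction.

Hence $P^*$ is a finite mixture of laws $P_w$, each with at most $K$ atoms for some $K$. Realizing these atoms by unit vectors with overlaps $0$ and $1/K$ as above, we get a random measure $G$ for which $R^{n+1}$ has the same law as for the array $R^*$. The identities with $k\leq n$ and the equality (\ref{viol}) involve only this law.

(b) Let $\rho=\eps^2/6$ and $m=\rho^{1/K}/K$. By (\ref{CRP}), the atoms form a Chinese restaurant process with parameters $(m,0)$. The expected weight outside of the $K$ heaviest atoms is at most the expected weight outside of the first $K$ atoms to appear, which equals
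$$
\prod_{i=1}^K\frac{im}{1-m+im}\leq(Km)^K=\rho.
$$
Represent the $K$ heaviest atoms by unit vectors with overlaps given by $R^*$, and the remaining atoms by orthonormal vectors orthogonal to these. This defines $G$. Its overlap array coincides with $R^*$ on the first $j$ replicas with probability at least $1-j\rho$. Comparing the three terms in (\ref{Delta}) for the two arrays, we get for $|\psi|\leq1$ and $2\leq k\leq1/\eps$,
$$
\Delta_k(\psi)\leq2(k+1)\rho+4\rho+2(k-1)\rho\leq6k\rho\leq\eps.
$$
Finally, $\p(V=1/K)\geq m^2/8-3\rho$ by (\ref{viol}), and $6^{-2/K}\geq1/4$ for $K\geq3$.
\qed

\section{Proofs of the corollaries.}

\textbf{Proof of Corollary \ref{CorRPC}.} We make quantitative the observation of \cite{BR} that ultrametricity and the identities determine the law of the array. We may assume that $\ell$ is large depending on $k$. Let $h=\ell^{-1/15}$, and round all overlaps down to the grid $U+h\mathbb Z$, where $U$ is uniform on $[0,h)$. Below, $u$ ranges over the at most $L/h$ points of the grid in $[-1-h,1+h]$.

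For each $u$, take the polynomial (\ref{psi}) with $\gamma=\tau=h^2$, $v=u-\gamma$ and the smallest allowed degree, which is less than $\ell/2$. It differs from $I_{[u,\infty)}$ by at most $\tau+I_{(u-\gamma,u)}$. Therefore, for $2\leq j\leq k$,
$$
\Delta_j(I_{[u,\infty)})\leq\eps^{1/2}+2\tau+2\zeta\bigl((u-\gamma,u)\bigr).
$$
The sum of the right-hand sides over $u$ is at most $Lh$ on average over $U$. By (\ref{lograte}), the probability that a rounded triple is not ultrametric is at most $3\e V/h\leq Lh^2$ on average over $U$. We fix $U$ for which both bounds hold, with a larger $L$.

Let $F$ be an ultrametric matrix on $j$ vertices with values in the grid, and let $F^+$ be an ultrametric extension of $F$ by one vertex. Let $u$ be the largest overlap of the new vertex, attained at the vertex $i$. Split the ball formed by $i$ and all $l$ with $F_{i,l}\geq u$ into the classes of the relation $F_{l,l'}\geq u+h$, and choose their representatives $i_1,\ldots,i_r$. On the set of ultrametric extensions of $F$, with the new row $(a_l)$, the indicator of $F^+$ is equal to
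$$
I(a_i\geq u)-\sum_{s\leq r}I(a_{i_s}\geq u+h).
$$
The identities give the probability of each term here. Thus the probability of $F^+$ equals the probability of $F$ times the corresponding transition probability of the rounded array $\tilde R$, up to an error. Summed over all $F$ and $F^+$, the errors are at most
$$
C_j\Bigl(\sum_u\Delta_j(I_{[u,\infty)})+\frac1h\,\p\bigl(\mbox{the rounded }R^{j+1}\mbox{ is not ultrametric}\bigr)\Bigr)\leq C_j'h.
$$
The two laws agree for two replicas so, by induction, the total variation distance between the rounded $R^k$ and the rounded $\tilde R^k$ is at most $C_kh$. Rounding changes each entry by at most $h$, and the result follows.
\qed

\noindent\textbf{Proof of Corollary \ref{CorSG}.} Let $s=N^{3/8}$ and
$$
b_p(x)=\e\bigl|g_p(\sigma^1)-\e g_p(\sigma^1)\bigr|,
$$
where $\sigma^1$ is sampled from the perturbed Gibbs measure. Theorem 3.3 in \cite{Pbook} states that, if $v_N$ bounds the left-hand side of (\ref{conc}) and $s^{-2}v_N\leq4^{-p}$, then the average of $b_p(x)$ over $x$ is at most $2+48\sqrt{v_N}$. With $v_N=C_0\sqrt N$, this applies for large $N$ to all $p\leq\ell=(\log N)/20$.

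By Gaussian integration by parts, the absolute value of $\e fg_p(\sigma^1)-\e f\,\e g_p(\sigma^1)$ equals $s2^{-p}x_pk$ times the expression under the supremum in (\ref{Delta}), with the $p$th power as $\psi$. Hence the error in this identity is at most $2^pb_p(x)/s$ for all $k$ simultaneously. The sum of these bounds over $p\leq\ell$ has average at most $C2^\ell N^{-1/8}\leq CN^{-9/100}$. By Markov's inequality, it exceeds $N^{-1/20}$ with probability at most $CN^{-1/25}$. The remaining claims follow from Theorem \ref{ThRate}.
\qed

Let us indicate what is not settled here. Theorems \ref{ThRate} and \ref{ThEx} place the optimal power of the logarithm between $1/5$ and $3$, but do not identify it. We do not know whether, for fixed $\eta$, the exponent in (\ref{polyrate}) can be made independent of $m$, although Theorem \ref{ThEx}(b) shows that such an exponent could not exceed $4\eta$ for $\eta=1/K$. Finally, the number $n$ in Theorem \ref{ThFinite} comes from a compactness argument, and Lemma \ref{LemCond} uses that the values are discrete. It would be interesting to know whether, for a continuous $\zeta$ and a given $\eta>0$, finitely many identities imply that $V\leq\eta$ almost surely.

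\begin{thebibliography}{99}

\bibitem{AA} Arguin, L.-P., Aizenman, M. (2009) On the structure of quasi-stationary competing particle systems. {\it Ann. Probab.} \textbf{37}, no. 3, 1080--1113.

\bibitem{AL1} Aronow, P. M., Lopatto, P. (2026) Overlap structure of mixed even $p$-spin models. Preprint, arXiv:2609.17442.

\bibitem{AL2} Aronow, P. M., Lopatto, P. (2026) Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model. Preprint, arXiv:2609.09103.

\bibitem{BR} Baffioni, F., Rosati, F. (2000) Some exact results on the ultrametric overlap distribution in mean field spin glass models (I). {\it Eur. Phys. J. B} \textbf{17}, 439--447.

\bibitem{DS} Dovbysh, L. N., Sudakov, V. N. (1982) Gram-de Finetti matrices. {\it Zap. Nauchn. Sem. Leningrad. Otdel. Mat. Inst. Steklov.} \textbf{119}, 77--86.

\bibitem{GG} Ghirlanda, S., Guerra, F. (1998) General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. {\it J. Phys. A} \textbf{31}, no. 46, 9149--9155.

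\bibitem{Jag} Jagannath, A. (2017) Approximate ultrametricity for random measures and applications to spin glasses. {\it Comm. Pure Appl. Math.} \textbf{70}, no. 4, 611--664.

\bibitem{Mou} Mourrat, J.-C. (2021) Nonconvex interactions in mean-field spin glass models. {\it Probab. Math. Phys.} \textbf{2}, no. 2, 281--339.

\bibitem{PGG} Panchenko, D. (2010) A connection between the Ghirlanda-Guerra identities and ultrametricity. {\it Ann. Probab.} \textbf{38}, no. 1, 327--347.

\bibitem{Pdisc} Panchenko, D. (2011) Ghirlanda-Guerra identities and ultrametricity: An elementary proof in the discrete case. {\it C. R. Math. Acad. Sci. Paris} \textbf{349}, 813--816.

\bibitem{Pultra} Panchenko, D. (2013) The Parisi ultrametricity conjecture. {\it Ann. of Math.} \textbf{177}, no. 1, 383--393.

\bibitem{Pbook} Panchenko, D. (2013) The Sherrington-Kirkpatrick Model. Springer Monographs in Mathematics. Springer, New York.

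\bibitem{PRT} Parisi, G., Ricci-Tersenghi, F. (2000) On the origin of ultrametricity. {\it J. Phys. A} \textbf{33}, 113--129.

\bibitem{Pit} Pitman, J. (2006) Combinatorial Stochastic Processes. Lecture Notes in Mathematics, Vol. 1875. Springer-Verlag.

\bibitem{Tal} Talagrand, M. (2010) Construction of pure states in mean field models for spin glasses. {\it Probab. Theory Relat. Fields} \textbf{148}, no. 3-4, 601--643.

\end{thebibliography}
\end{document}
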